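\documentclass[preprint,11pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{algorithm,algpseudocode,tikz}

\newcommand{\calR}{\mathcal{R}}
\newcommand{\calRD}{\mathcal{R}_{\downarrow}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\mis}{\mathbf{mis}}
\newcommand{\mhs}{\mathbf{mhs}}
\DeclareMathOperator{\matching}{matching}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\journal{arXiv}

\begin{document}
\begin{frontmatter}

\title{A short proof of the min-max theorem for bicolored rectangular families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the axis-parallel rectangles that lie in a region $\calZ$ and go from
a point of a finite set $A$, at the bottom left, to a point of a finite set
$B$, at the top right. Soto and Telha proved that the largest number of
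pairwise disjoint rectangles in such a family equals the smallest number of
points hitting all of them, and that both optima can be found in time
$O(n^{2.5}\sqrt{\log n})$, where $n=|A\cup B|$. We give a simpler proof of this
theorem, including its running time. Their proof, which follows a method of
Frank, applies Dilworth's theorem to a greedily built subfamily, and its main
work is the analysis of the greedy choices. We define a subfamily by a single
local condition, and we replace that analysis by the choice of one extremal
rectangle.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $\calR$ be a finite family of closed axis-parallel rectangles. An
\emph{independent set} of $\calR$ is a subfamily whose members are pairwise
disjoint, and a \emph{hitting set} is a set of points that meets every member
of $\calR$. We write $\mis(\calR)$ for the largest size of the former and
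$\mhs(\calR)$ for the smallest size of the latter. Disjoint rectangles need
different points, so $\mis(\calR)\le\mhs(\calR)$. In general the inequality can
be strict, and both numbers are $\mathbf{NP}$-hard to compute~\cite{FPT}. This
paper is about a class of families, introduced by Soto and
Telha~\cite{ST11,ST14}, for which equality holds.

\subsection{Main results}

Let $A,B\subseteq\RR^2$ be finite and let $\calZ\subseteq\RR^2$ be arbitrary.
A rectangle belongs to the \emph{bicolored rectangular family} (BRF)
$\calR(A,B,\calZ)$ if it is a subset of $\calZ$, its bottom-left corner is in
$A$, and its top-right corner is in $B$. Put $n=|A\cup B|$, and let $\tau$ be
the time needed to decide whether a rectangle lies in $\calZ$. We reprove the
main result of~\cite{ST14}.

\begin{theorem}[{\cite[Theorems 4.3 and 4.5]{ST14}}]\label{thm:main}
Every BRF $\calR$ satisfies $\mis(\calR)=\mhs(\calR)$. A maximum independent
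set and a minimum hitting set can be found deterministically in time
$O(n^{2.5}\sqrt{\log n}+n^2\tau)$, and with high probability in time
$O((n\log n)^\omega+n^2\tau)$, where $\omega$ is the matrix multiplication
exponent.
\end{theorem}

For points in general position, the proof can be summarized as follows. Among
the inclusionwise minimal rectangles, keep those whose top-left corner is not
interior to another one. Dilworth's theorem gives an independent set and a
hitting set of equal size for the rectangles kept. While two of the hitting
points are the bottom-left and top-right corners of a box free of $A\cup B$,
move them to its other two corners. When this stops, all of $\calR$ is hit,
because a missed rectangle that lies farthest to the upper left would allow
one more move.

The only outside result used for the equality is Dilworth's theorem. For the
running time we also use, as in~\cite{ST14}, standard algorithms for bipartite
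matching.

\subsection{Relation with other works}

The plan of applying Dilworth's theorem to a subfamily and then repairing the
hitting set by exchanges comes from Frank's proof~\cite{Frank} of Gy\H{o}ri's
theorem on intervals~\cite{Gyori}. Soto and Telha carried it over to BRFs, and
we keep it. Our contribution is the choice of the subfamily and the argument
that the repair succeeds (Lemma~\ref{lem:key}), together with a way of doing
the repair in one pass over the pairs of points (Lemma~\ref{lem:pass}). The
equality in Theorem~\ref{thm:main} is also a special case of a theorem of Frank
and Jord\'an~\cite{FJ}, which we do not use. Section~\ref{sec:discussion}
compares the proofs.

\section{Preliminaries}

For points $p=(p_x,p_y)$ and $q=(q_x,q_y)$, we write $p\le q$ if $p_x\le q_x$
and $p_y\le q_y$, and we write $p<q$ if \emph{both} inequalities are strict.
When $p\le q$, we let $\Gamma(p,q)=\{u\colon p\le u\le q\}$. This rectangle may
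be a segment or a point. The projections of a rectangle $R$ on the axes are
$R_x$ and $R_y$.

\subsection{Minimal rectangles of a BRF}

Fix $\calR=\calR(A,B,\calZ)$, with no assumption of general position, and let
$\calRD$ consist of its inclusionwise minimal members. Call a rectangle
$\Gamma(p,q)$ \emph{clean} if it contains no point of $A\setminus\{p\}$ and no
point of $B\setminus\{q\}$. Every subrectangle of a clean rectangle is clean.
Moreover, $\calRD$ is exactly the set of clean members of $\calR$: an extra
point of $A$ or $B$ can replace the corresponding corner to give a smaller
member, and a smaller member has such an extra point as a corner.

We use the partial order on rectangles given by
\[
R\hookrightarrow S\quad\Longleftrightarrow\quad
R_x\subseteq S_x\ \text{ and }\ S_y\subseteq R_y.
\]
We also say that $R=\Gamma(a,b)$ \emph{overhangs} $S=\Gamma(a',b')$ if
\begin{equation}\label{eq:over}
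a_x<a'_x\le b_x<b'_x\qquad\text{and}\qquad a'_y<a_y\le b'_y<b_y,
\end{equation}
as on the left of Figure~\ref{fig:over}.

\begin{lemma}\label{lem:two}
If two rectangles of $\calRD$ intersect, then they are comparable under
$\hookrightarrow$, or one of them overhangs the other.
\end{lemma}
\begin{proof}
Call them $R=\Gamma(a,b)$ and $S=\Gamma(a',b')$. They share a point, so
$a,a'\le b,b'$. If $a\le a'$, then $a'\in R$, and hence $a=a'$ because $R$ is
clean. The same holds if $a'\le a$. So either $a=a'$, or one of these points is
strictly above and strictly to the left of the other. The same is true of $b$
and $b'$.

It follows that $R_x\subseteq S_x$ implies $S_y\subseteq R_y$, and that
$S_x\subseteq R_x$ implies $R_y\subseteq S_y$. If neither of $R_x,S_x$ contains
the other, we may assume that $a_x<a'_x$ and $b_x<b'_x$. Then $a_y>a'_y$ and
$b_y>b'_y$, which gives~\eqref{eq:over}.
\end{proof}

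\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9,font=\small]
\draw[thick] (0,1) rectangle (3,3.2);
\draw[thick] (1.6,0) rectangle (4.6,2.1);
\node at (0.7,2.7) {$R$};
\node at (3.9,0.5) {$S$};
\filldraw[fill=white] (0,1) circle (2.5pt) node[below left] {$a$};
\filldraw[fill=white] (1.6,0) circle (2.5pt) node[below left] {$a'$};
\filldraw[fill=gray] (3,3.2) circle (2.5pt) node[above right] {$b$};
\filldraw[fill=gray] (4.6,2.1) circle (2.5pt) node[above right] {$b'$};
\begin{scope}[xshift=7cm]
\fill[gray!20] (0,1) rectangle (1.6,2.1);
\fill[gray!20] (1.6,2.1) rectangle (3,3.2);
\draw[dotted] (0,1) rectangle (3,3.2);
\draw[dotted] (1.6,0) rectangle (4.6,2.1);
\draw[thick] (0,1) rectangle (4.6,2.1);
\draw[thick] (1.6,0) rectangle (3,3.2);
\node at (3.9,1.55) {$W$};
\node at (2.3,0.5) {$T$};
\draw[dashed] (0.7,1.5) rectangle (2.3,2.7);
\fill (0.7,1.5) circle (2pt) node[left] {$p$};
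\fill (2.3,2.7) circle (2pt) node[right] {$q$};
\end{scope}
\end{tikzpicture}
\caption{Left: $R$ overhangs $S$. Right: the rectangles $W=\Gamma(a,b')$ and
$T=\Gamma(a',b)$ used in Lemma~\ref{lem:key}, with $W\setminus S$ and
$T\setminus S$ shaded.}\label{fig:over}
\end{figure}

\subsection{Chains and antichains}\label{sub:chains}

Dilworth's theorem~\cite{Dilworth} says that every finite poset has, for some
$k$, both an antichain of $k$ elements and a partition into $k$ chains. Note
that the rectangles of a chain $R\hookrightarrow\dots\hookrightarrow S$ have a
common point, since all of them contain $R_x\times S_y$.

For a poset given by its $v$ elements and its $e$ comparable pairs, the
antichain and the chains can be obtained in linear time from a maximum matching
of a bipartite graph with $2v$ vertices and $e$ edges~\cite{Fulkerson}. We
write $\matching(v,e)$ for the time needed to find a maximum matching in a
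bipartite graph with $O(v)$ vertices and $O(e)$ edges. It is
$O((v+e)\sqrt v)$ by Hopcroft and Karp~\cite{HK}. The randomized algorithm of
Mucha and Sankowski~\cite{MS} succeeds with high probability in time
$O(v^\omega)$.

\section{A combinatorial algorithm for BRFs}\label{sec:alg}

The subfamily to which we apply Dilworth's theorem is
\[
\calK=\{S\in\calRD\colon \text{no rectangle of $\calRD$ overhangs $S$}\}.
\]
Two points $p,q$ form a \emph{clean pair} $(p,q)$ if $p<q$ and $\Gamma(p,q)$ is
clean. To \emph{flip} the pair is to exchange its $y$-coordinates, so that $p$
becomes $r=(p_x,q_y)$ and $q$ becomes $s=(q_x,p_y)$.

\begin{algorithm}[ht]
\caption{Independent set and hitting set of $\calR(A,B,\calZ)$.}\label{alg}
\begin{algorithmic}[1]
\State Find an antichain $I$ of $(\calK,\hookrightarrow)$ and a partition of
$\calK$ into $|I|$ chains.
\State Form a list $H$ by taking one common point from each chain.
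\State While $H$ contains a clean pair, flip one such pair.
\State Return $I$ and $H$.
\end{algorithmic}
\end{algorithm}

The first lemma shows that a flip loses nothing. The second shows that the work
is done once no flip is available.

\begin{lemma}\label{lem:flip}
If $(p,q)$ is a clean pair, then every rectangle of $\calR$ that contains $p$
or $q$ also contains $r$ or $s$.
\end{lemma}
\begin{proof}
Let $\Gamma(a,b)\in\calR$ contain neither $r$ nor $s$. If it contains $p$, then
$p\le b<q$. If it contains $q$, then $p<a\le q$. In both cases $\Gamma(p,q)$
would not be clean.
\end{proof}

\begin{lemma}\label{lem:key}
If $H$ hits $\calK$ and contains no clean pair, then $H$ hits $\calR$.
\end{lemma}
\begin{proof}
Suppose not. Among the rectangles of $\calR$ missed by $H$, choose
$S=\Gamma(a',b')$ with $a'_y-b'_x$ as large as possible. Shrinking a rectangle
does not decrease this value, so we can take $S\in\calRD$. Since
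$S\notin\calK$, some $R=\Gamma(a,b)\in\calRD$ overhangs $S$. Let
$W=\Gamma(a,b')$ and $T=\Gamma(a',b)$. By~\eqref{eq:over},
\begin{equation}\label{eq:parts}
\begin{aligned}
W\setminus S&=[a_x,a'_x)\times[a_y,b'_y]\subseteq R,\\
T\setminus S&=[a'_x,b_x]\times(b'_y,b_y]\subseteq R.
\end{aligned}
\end{equation}
Thus $W$ and $T$ lie in $R\cup S\subseteq\calZ$, and so they belong to $\calR$.
Their values $a_y-b'_x$ and $a'_y-b_x$ both exceed $a'_y-b'_x$. By the choice
of $S$, the list $H$ has points $p\in W$ and $q\in T$. Neither point is in $S$,
so~\eqref{eq:parts} gives $p<q$ and $\Gamma(p,q)\subseteq R$. As $R$ is clean,
$(p,q)$ is a clean pair, a contradiction.
\end{proof}

The min-max relation now follows.

\begin{theorem}\label{thm:minmax}
Algorithm~\ref{alg} terminates. Its output $I$ is independent, $H$ hits
$\calR$, and $|I|=|H|$. Hence both are optimal and $\mis(\calR)=\mhs(\calR)$.
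\end{theorem}
\begin{proof}
By Lemma~\ref{lem:two}, intersecting members of $\calK$ are comparable, so the
antichain $I$ is independent. A flip permutes the $y$-coordinates in $H$ and
lowers $\sum_{h\in H}h_xh_y$ by $(q_x-p_x)(q_y-p_y)>0$. There are finitely many
permutations, so Step~3 ends. The list $H$ has $|I|$ entries throughout. It
hits $\calK$ after Step~2, it keeps doing so by Lemma~\ref{lem:flip}, and in
the end it hits $\calR$ by Lemma~\ref{lem:key}.
\end{proof}

The rest of this section concerns only the running time.

\subsection{Implementation}\label{sub:impl}

We first pass to ranks. Count a point of $A\cap B$ once in each color, so that
there are $N=|A|+|B|\le 2n$ points. Sort them along each axis, with $A$ before
$B$ in case of a tie, and replace each coordinate by its rank. This preserves
the truth of every inequality $a_x\le b_x$ and $a_y\le b_y$ with $a\in A$ and
$b\in B$. Let $\varphi\colon[1,N]^2\to\RR^2$ send ranks back to the original
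coordinates, interpolating linearly on each axis, and replace $\calZ$ by
$\varphi^{-1}(\calZ)$. The map $\varphi$ sends each new $\Gamma(a,b)$ onto the
old one. So the same pairs $(a,b)$ define the members of the old and the new
BRF, the same members intersect, and $\varphi$ carries hitting sets back. We
may therefore assume that $A$ and $B$ are disjoint and that each row and each
column of the grid $\{1,\dots,N\}^2$ holds exactly one point of $A\cup B$.

\paragraph{Finding $\calK$}
Given weights on the grid, a table of prefix sums can be filled in time
$O(n^2)$. It then gives the total weight in any rectangle in constant time.
With unit weights on $A\cup B$ this tests cleanness, so we can list $\calRD$ in
time $O(n^2+n^2\tau)$.

A rectangle $S=\Gamma(a',b')\in\calRD$ is in $\calK$ if and only if no member
of $\calRD$ contains $c=(a'_x-\frac12,\,b'_y+\frac12)$. Indeed, a member that
overhangs $S$ contains $c$ by~\eqref{eq:over}. Conversely, a member that
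contains $c$ meets $S$ and extends beyond it both to the left and upwards, so
it overhangs $S$ by Lemma~\ref{lem:two}. Now let each member of $\calRD$ add
weight $1$ to its bottom-left and top-right corners and weight $-1$ to its
other two corners. The total weight of the grid points $u\le c$ is the number
of members that contain $c$. A second table therefore gives $\calK$ in time
$O(n^2)$.

\paragraph{Flipping}
Let $k=|I|$. The members of $I$ have different corners in $A$, so $k\le n$. The
common part of each chain contains a unit square of the grid. Choose the points
of $H$ inside these squares so that no two share a coordinate, for instance at
offset $(\frac{j}{k+1},\frac{j}{k+1})$ for the $j$-th chain. No coordinate in
$H$ is then an integer, so a pair $p<q$ of $H$ is clean exactly when
$\Gamma(p,q)$ avoids $A\cup B$. Number the points $h_1,\dots,h_k$ from left to
right. Flips preserve these properties and this numbering.

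\begin{lemma}\label{lem:pass}
Visit the index pairs $(i,j)$ with $i<j$ in lexicographic order, and flip
$(h_i,h_j)$ if it is clean when visited. After this pass, $H$ contains no clean
pair.
\end{lemma}
\begin{proof}
We show by induction that after each visit, none of the pairs visited so far is
clean. Suppose that the visit to $(i,j)$ flips $(h_i,h_j)=(p,q)$ into $(r,s)$.
The new pair is not clean, since $r$ is higher than $s$. The other visited
pairs that change are of two kinds.

First, let $v=h_l$ with $i<l<j$, and suppose that $(r,v)$ is clean. Then $p<v$
and $\Gamma(p,v)\subseteq\Gamma(p,q)\cup\Gamma(r,v)$, so $(p,v)$ was clean.

Second, let $u=h_l$ with $l<i$, and suppose that $(u,r)$ or $(u,s)$ is clean.
If $u_y<p_y$, then $u<p\le r,s$, so $(u,p)$ was clean. Otherwise the clean pair
must be $(u,r)$. Then $u<q$ and
$\Gamma(u,q)\subseteq\Gamma(u,r)\cup\Gamma(p,q)$, so $(u,q)$ was clean.

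In every case a previously visited pair was clean just before the flip, against
the induction hypothesis.
\end{proof}

Step~3 thus takes time $O(n^2)$. Lemma~\ref{lem:bounds} below shows that
$\calK$ has $O(n\log n)$ members and $O(n^2)$ comparable pairs. We list these
pairs in time $O(n^2\log^2 n)$ by comparing every two members. Steps~1 and~2
then need one matching computation and linear extra work. Adding up, we get the
following bound.

\begin{theorem}\label{thm:time}
Algorithm~\ref{alg} has an implementation with running time
\[
O\bigl(\matching(n\log n,\,n^2)+n^2\log^2 n+n^2\tau\bigr).
\]
\end{theorem}

Theorems~\ref{thm:minmax} and~\ref{thm:time}, with the two matching algorithms
of Subsection~\ref{sub:chains}, give Theorem~\ref{thm:main}.

\subsection{Bounds for $\calK$}

We keep the grid coordinates of Subsection~\ref{sub:impl}. The only property of
$\calK$ needed here is that intersecting members are comparable.

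\begin{lemma}\label{lem:line}
Suppose that one vertical or horizontal line meets all members of
$\calF\subseteq\calK$, and that their $x$-projections lie in an interval
containing $m$ integers. Then $|\calF|\le m$.
\end{lemma}
\begin{proof}
At most $m$ points of $A\cup B$ are corners of members of $\calF$. If the line
is vertical, let each of these points mark the tallest member of $\calF$ that
has it as a corner. Were some $\Gamma(a,b)\in\calF$ left unmarked, $\calF$
would contain $\Gamma(a',b)$ and $\Gamma(a,b')$ with $a'_y<a_y<b_y<b'_y$. These
two meet on the line and are incomparable, which is impossible. So every member
is marked. If the line is horizontal, mark the widest members instead.
\end{proof}

\begin{lemma}\label{lem:bounds}
The poset $(\calK,\hookrightarrow)$ has at most $N\log_2N$ elements and at most
$N^2$ comparable pairs.
\end{lemma}
\begin{proof}
Let $f(m)$ be the largest number of members of $\calK$ that lie within $m$
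consecutive columns of the grid. By Lemma~\ref{lem:line}, at most $m$ of them
meet a middle column. The others lie on one side of it, so
$f(m)\le m+2f(\lfloor m/2\rfloor)$. Since $f(1)=0$, we get $f(N)\le N\log_2N$.

For $S\in\calK$, let $w(S)$ be the number of columns that $S$ meets. Every
$R\in\calK$ with $R\hookrightarrow S$ has $R_x\subseteq S_x$ and meets the
bottom side of $S$. By Lemma~\ref{lem:line}, there are at most $w(S)$ such
rectangles. By the same lemma, each of the $N$ columns meets at most $N$
members of $\calK$, so $\sum_{S\in\calK}w(S)\le N^2$.
\end{proof}

\section{Discussion}\label{sec:discussion}

The closest earlier proof is that of Soto and Telha~\cite[Section~4]{ST14},
which builds on Frank~\cite{Frank} and on Bencz\'ur, F\"orster and
Kir\'aly~\cite{BFK}. From it we have taken the reduction to minimal rectangles,
the order $\hookrightarrow$, the flips, and the use of $W$ and $T$ to find two
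points to flip. Lemma~\ref{lem:flip} is essentially their Lemma~4.1.
Lemmas~\ref{lem:line} and~\ref{lem:bounds} are versions of their
Lemmas~4.6--4.8 with shorter counting. We also make no claim to the idea of
flipping for as long as possible with $\sum h_xh_y$ as a potential, which, as
far as we recall, appears in their conference paper~\cite{ST11}.

The difference is in the central step. In~\cite{ST14} the minimal rectangles
are sorted, and each is accepted or rejected according to the ones accepted
before it. Each rejected rectangle receives a witness, namely the last accepted
rectangle in conflict with it, and the flips are scheduled by witness. In our
notation, their Lemma~4.2 has to show that $T$ was accepted, and that $W$ was
accepted or has an earlier witness. Each of the two claims is proved by
introducing a further witness and locating one of its corners.

In Lemma~\ref{lem:key}, both claims are replaced by the remark that $W$ and $T$
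have a larger value of $a_y-b_x$ than $S$. The argument never asks whether $R$,
$W$ or $T$ belongs to $\calK$, or whether $W$ and $T$ are minimal. A rectangle
may therefore be discarded because of one that is itself discarded, and this is
what makes the greedy order and the witnesses unnecessary. The implementation
gains as well: two static tables and a double loop take the place of dynamic
range searching.

The two subfamilies do differ. Take $\calZ=\RR^2$, $a_i=(2i,-2i)$ and
$b_i=a_i+(3,3)$ for $i=1,2,3$. The BRF consists of the seven rectangles
$R_{ij}=\Gamma(a_i,b_j)$ with $|i-j|\le1$, all of them minimal. Here $R_{11}$
overhangs $R_{22}$, which overhangs $R_{33}$, and there are no other overhangs.
The greedy procedure discards only $R_{22}$, while $\calK$ also omits $R_{33}$.

Other known arguments treat a narrower or a wider problem. Gy\H{o}ri's
theorem~\cite{Gyori} corresponds to the case where $\calZ=\RR^2$ and $A$ lies
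on the line $y=-x$ (see~\cite[Section~6]{ST14}), so Theorem~\ref{thm:minmax}
also gives a short proof of it. The reduction method of Franzblau and
Kleitman~\cite{FK}, simplified by Knuth~\cite{Knuth}, is designed for that
case. In the other direction, the theorem of Frank and Jord\'an~\cite{FJ}
covers all crossing families of set-pairs. Its proof uncrosses weighted
families, and the algorithms that come with it rely on the ellipsoid
method~\cite{FJ,Fleiner}, so that route does not give the running times of
Theorem~\ref{thm:main}. Our argument does not prove their general theorem. It
needs a quantity that increases from $S$ to both $W$ and $T$, and we obtain
this quantity from the linear order of the two axes.

\end{document}
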